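\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithmic,algorithm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{A Short Proof of the $O(kn)$ Bound for Pattern Matching in\\
$321$-Avoiding and Skew-Merged Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Albert, Lackner, Lackner and Vatter proved that a pattern of size $k$ can be
sought in a text of size $n$ in $O(kn)$ time when both permutations avoid $321$,
and also when both are skew-merged. We derive both results from one observation:
once every element of the pattern is confined to a monotone subsequence of the
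text, the problem is a $2$-SAT instance of size $O(kn)$. For $321$-avoiding
permutations we cut the pattern into pieces and solve two instances per piece.
For skew-merged permutations four instances suffice in all.
\end{abstract}

\section{Introduction}

We identify a permutation $\pi$ with its set of points $(i,\pi(i))$, called its
\emph{elements}, and write $x_1$ and $x_2$ for the coordinates of an element $x$.
A map $e\colon\pi\to\tau$ between permutations is an \emph{embedding} if
\begin{equation}\label{eq:embedding}
x_c<y_c \implies e(x)_c<e(y)_c
\qquad\text{for all $x,y\in\pi$ and $c\in\{1,2\}$.}
\end{equation}
By transitivity, it is enough to check this when $y_c=x_c+1$. The image of an
embedding is a \emph{copy} of $\pi$, and $\tau$ \emph{contains} or \emph{avoids}
$\pi$ according to whether it has such a copy.

Write $x\prec y$ if $x_1<y_1$ and $x_2<y_2$. The \emph{chains} of this partial
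order are the increasing subsequences, and its \emph{antichains} are the
decreasing ones. Embeddings preserve both comparability and incomparability. A
permutation is \emph{skew-merged} if it is the union of a chain and an antichain.
Our subject is the following problem.

\begin{center}
\fbox{\parbox{0.9\textwidth}{
\textsc{Permutation Pattern Matching} (PPM)\smallskip\\
\begin{tabular}{rl}
\textit{Input:} & Permutations $\pi$ (the pattern) and $\tau$ (the text), of sizes $k$ and $n$.\\
\textit{Question:} & Is there an embedding of $\pi$ into $\tau$?
\end{tabular}}}
\end{center}

We assume $1\le k\le n$ and count operations on $O(\log n)$-bit words at unit
cost. In particular, we can afford $O(k^2)$ time to examine the pattern.

PPM is \textsf{NP}-complete~\cite{BBL}, and Jel\'{\i}nek and Kyn\v{c}l~\cite{JK}
showed that it stays so when the pattern avoids $321$ and the text avoids $4321$.
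When both avoid $321$, Guillemot and Vialette~\cite{GV} solved it in $O(k^2n^6)$
time. Albert, Lackner, Lackner and Vatter~\cite{ALLV} then obtained the two
results that we reprove here.

\begin{theorem}[\cite{ALLV}]\label{thm:321}
PPM can be solved in $O(kn)$ time when $\pi$ and $\tau$ avoid $321$.
\end{theorem}

\begin{theorem}[\cite{ALLV}]\label{thm:skew}
PPM can be solved in $O(kn)$ time when $\pi$ and $\tau$ are skew-merged.
\end{theorem}

The original proof of Theorem~\ref{thm:321} starts from a lattice of
embeddings~\cite{AABRSW}, finds its minimum by an iterative repair procedure, and
deals with the elements in no inversion by extending and pruning partial
embeddings in several cases. For Theorem~\ref{thm:skew} it computes Atkinson's
decomposition into five regions~\cite{Atkinson}, develops the meet operation and
the repair procedure again for the four corner regions, and ends with a longest
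monotone subsequence computation. We know of no other proof of these bounds.

Our starting point is instead an idea of Guillemot and
Marx~\cite[Section~7]{GM}. They partition the text into monotone subsequences,
prescribe the part that is to receive each element of the pattern, and solve the
resulting constraint satisfaction problem in $O(k^2n^2)$ time using its closure
under medians. Jel\'{\i}nek, Opler and Pek\'arek~\cite{JOP} used this to obtain
polynomial time for every monotone-griddable class, and so for skew-merged
permutations. In Section~\ref{sec:lists} we solve the prescribed problem in
$O(kn)$ time by writing it as a $2$-SAT formula.

What remains is to avoid trying all $2^k$ prescriptions. In
Section~\ref{sec:321} we cut the pattern so that each piece has only one
undecided element and is attached to the earlier pieces through that element
alone. In Section~\ref{sec:skew} a single exchange leaves only two undecided
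elements in the whole pattern. No structure theory for either class is assumed,
and the only outside result we need is the following textbook fact.

\begin{lemma}[Aspvall, Plass and Tarjan~\cite{APT}]\label{lem:2sat}
Given $m$ clauses of at most two literals each, one can find a satisfying
assignment, or report that there is none, in $O(m)$ time.\footnote{We recall the
proof. Represent each clause $u\vee v$ (possibly $u=v$) by arcs $\neg u\to v$ and
$\neg v\to u$. If a literal and its negation share a strong component, the
formula is unsatisfiable. Otherwise number the components in topological order,
and make $u$ true when its number exceeds that of $\neg u$. An arc from a true
$u$ to a false $v$ would give numbers with $\neg u<u\le v<\neg v\le\neg u$.}
\end{lemma}

\section{Embeddings into Monotone Lists}\label{sec:lists}

Suppose that each $x\in\pi$ comes with a \emph{list} $L(x)\subseteq\tau$, written
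from left to right. A \emph{list embedding} is an embedding $e$ with
$e(x)\in L(x)$ for all $x$. It is the \emph{least} one if $e(x)\preceq g(x)$ for
all $x$ and all list embeddings $g$.

The next proof uses a standard encoding of inequalities in two variables, usually
attributed to Feder; see~\cite{HMNT}, and see~\cite{BR} for a general algorithm
for such constraints. Its last paragraph takes the place of Algorithm~1
of~\cite{ALLV}.

\begin{proposition}\label{prop:lists}
If every list is a chain or an antichain, then in $O(kn)$ time we can find a list
embedding or report that there is none. If every list is a chain and a list
embedding exists, then there is a least one, and it can be found in the same time.
\end{proposition}

\begin{proof}
For each $x\in\pi$ take Boolean variables $z_{x,0},\dots,z_{x,|L(x)|}$ and clauses
\begin{equation}\label{eq:choice}
z_{x,0},\qquad \neg z_{x,|L(x)|},\qquad
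z_{x,i}\Rightarrow z_{x,i-1}\quad(1\le i\le |L(x)|).
\end{equation}
The assignments satisfying these correspond to the maps $f$ with $f(x)\in L(x)$
for all $x$, where $z_{x,i}$ means that $f(x)$ is not among the first $i$ members
of $L(x)$.

Let $c\in\{1,2\}$ and $0\le t\le n$. The members of $L(x)$ whose $c$th coordinate
exceeds $t$ form a final segment of the list if $c=1$ or $L(x)$ is a chain, and
an initial segment otherwise. So the statement $f(x)_c>t$ is a single literal,
which we denote by $[x,c,t]$. It is $z_{x,i}$ for a final segment omitting $i$
members, and $\neg z_{x,i}$ for an initial segment with $i$ members. For each $x$
and $c$, a running count over $t$ gives all these literals in $O(n)$ time.

For each $c$ and each of the $k-1$ pairs $x,y\in\pi$ with $y_c=x_c+1$, add the
clauses
\begin{equation}\label{eq:order}
[x,c,t-1]\Rightarrow[y,c,t]\qquad(1\le t\le n).
\end{equation}
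Together they say that $f(x)_c<f(y)_c$. By~\eqref{eq:embedding}, the solutions of
the $O(kn)$ clauses \eqref{eq:choice} and \eqref{eq:order} are therefore exactly
the list embeddings, and Lemma~\ref{lem:2sat} applies.

If every list is a chain, then all the implications are between unnegated
variables. Use a graph search to find the variables reachable along implications
from the variables $z_{x,0}$. These are true in every solution. If they include
some $z_{x,|L(x)|}$, there is no solution. Otherwise, making just these variables
true gives a solution, and it places every $x$ at least as early in $L(x)$ as any
other solution does.
\end{proof}

\section{$321$-Avoiding Permutations}\label{sec:321}

Let $\tau$ avoid $321$. Let $A$ be its set of left-to-right maxima and $B$ its set
of right-to-left minima. Both are chains, and both can be found by a scan. Their
union is $\tau$, since an element in neither would be the middle of a $321$.

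As in~\cite{ALLV}, an element of $\pi$ is \emph{fluid} if it is comparable with
every element. For any other $x\in\pi$, put $S(x)=A$ if some element lies below
and to the right of $x$, and $S(x)=B$ otherwise. The upper element of an
incomparable pair in $\tau$ is not in $B$, and the lower one is not in $A$. This
gives the following.

\begin{observation}\label{obs:321}
Every embedding of $\pi$ into $\tau$ sends each non-fluid element $x$ into $S(x)$.
\end{observation}

Cut $\pi$ by a vertical line immediately to the left of each fluid element, and
call the nonempty pieces $\sigma_1,\dots,\sigma_r$ from left to right. By the
definition of a fluid element:
\begin{enumerate}
\item[(a)] $x\prec y$ whenever $x\in\sigma_i$, $y\in\sigma_j$ and $i<j$;
\item[(b)] for $i\ge2$, the first element of $\sigma_i$ is its minimum under $\prec$;
\item[(c)] no element of $\sigma_i$ other than the first is fluid.
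\end{enumerate}
By (a), each piece is a translate of a permutation, and each incomparable pair
lies within one piece. Hence Observation~\ref{obs:321} also holds for embeddings
of a single piece.

For $X\subseteq\tau$, let $X^\uparrow$ be the set of all $p\in\tau$ such that
$q\prec p$ for every $q\in X$. Algorithm~\ref{alg:321} keeps track only of the
part of the text that is still available after each piece.

\begin{algorithm}[ht]
\caption{Decide whether a $321$-avoiding text $\tau$ contains $\pi$.}
\label{alg:321}
\begin{algorithmic}
\STATE $R_0\leftarrow\tau$.
\FOR{$i=1,\dots,r$}
\STATE $R_i\leftarrow\emptyset$.
\FOR{$T\in\{A,B\}$}
\STATE Give the first element of $\sigma_i$ the list $T\cap R_{i-1}$, and every
other $x\in\sigma_i$ the list $S(x)\cap R_{i-1}$.
\STATE If $\sigma_i$ has a list embedding, find the least one, $e$, and add
$e(\sigma_i)^\uparrow$ to $R_i$.
\ENDFOR
\STATE If neither choice of $T$ gave a list embedding, \textbf{reject}.
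\ENDFOR
\STATE \textbf{Accept}.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:321}]
Put $\pi_i=\sigma_1\cup\dots\cup\sigma_i$. We show by induction that round $i$
rejects exactly when $\tau$ has no copy of $\pi_i$, and that otherwise
\[
R_i=\bigcup\,\{X^\uparrow : X\text{ is a copy of $\pi_i$ in $\tau$}\}.
\]

First, an embedding $g$ of $\sigma_i$ into $\tau$ extends to $\pi_i$ if and only
if $g(\sigma_i)\subseteq R_{i-1}$. For $i=1$ this is trivial. For $i\ge2$ the
condition is necessary by (a) and the induction hypothesis. Conversely, if it
holds, then the first element of $g(\sigma_i)$ lies in $X^\uparrow$ for some copy
$X$ of $\pi_{i-1}$. By (b), all of $g(\sigma_i)$ lies in $X^\uparrow$ for this
same $X$, so $X\cup g(\sigma_i)$ is a copy of $\pi_i$.

By (c) and Observation~\ref{obs:321}, the embeddings with
$g(\sigma_i)\subseteq R_{i-1}$ are precisely the list embeddings for the two
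choices of $T$. This proves the claim about rejection. By (a), the union displayed
above is the union of the sets $g(\sigma_i)^\uparrow$ over these $g$. Each such
set is contained in $e(\sigma_i)^\uparrow$, where $e$ is the least list embedding
for the same $T$. So the algorithm computes $R_i$ correctly, and the induction is
complete.

The pieces and the values $S(x)$ can be found in $O(k^2)$ time. In round $i$,
each list is built in $O(n)$ time, as is each set $e(\sigma_i)^\uparrow$, which
depends only on the largest coordinates in $e(\sigma_i)$. By
Proposition~\ref{prop:lists} the round takes $O(|\sigma_i|\,n)$ time, and these
bounds sum to $O(kn)$.
\end{proof}

\begin{example}
Naming elements by their values, let $\tau=35172846$, so that $A=\{3,5,7,8\}$ and
$B=\{1,2,4,6\}$. The pattern $\pi=1324$ has pieces $132$ and $4$. In the first
round, $T=A$ gives the copy $354$ and leaves $\{6\}$ available, while $T=B$ gives
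$172$ and leaves $\{8\}$. Thus $R_1=\{8,6\}$, and the second round succeeds.
\end{example}

\section{Skew-Merged Permutations}\label{sec:skew}

Now let $\tau$ be skew-merged. We begin by splitting it into two monotone lists,
using a folklore dynamic program.

\begin{lemma}\label{lem:split}
In $O(n)$ time we can partition $\tau$ into a chain $A$ and an antichain $B$ such
that every element of $B$ is incomparable with some element of $A$.
\end{lemma}

\begin{proof}
Given a partition of the first $i$ elements into a chain and an antichain, let
$\alpha$ and $\beta$ be the last values in the two parts, taken to be $0$ and
$n+1$ respectively for empty parts. The next element can join the chain if and
only if its value exceeds $\alpha$, and the antichain if and only if its value is
below $\beta$. So a smaller $\alpha$ or a larger $\beta$ is never a disadvantage.
It therefore suffices to keep at most two partitions: one with $\alpha=\tau(i)$
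and $\beta$ as large as possible, and one with $\beta=\tau(i)$ and $\alpha$ as
small as possible. We choose those for $i+1$ from the at most four extensions of
those for $i$. Storing only $\alpha$, $\beta$ and a pointer to the previous step,
we obtain a partition $\tau=A\cup B$ in $O(n)$ time.

An element of $B$ is comparable with all of $A$ exactly when it is comparable
with the nearest elements of $A$ on its left and right, where these exist. Two
scans find such an element if there is one, and we move it to $A$. It is
incomparable with everything left in $B$, so one move is enough.
\end{proof}

Call $x\in\pi$ \emph{central} if the elements comparable with $x$ form a chain and
the elements incomparable with $x$ form an antichain. For any other $x$, put
$S(x)=A$ if the first condition fails, and $S(x)=B$ otherwise. These are the
central elements of~\cite{ALLV}. Their structure is known from
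Atkinson~\cite{Atkinson}, and has a counterpart for the swing vertices of split
graphs~\cite[Theorem~10]{CCT}. The little that we need follows directly from the
definition.

\begin{observation}\label{obs:skew}
Every embedding $e$ of $\pi$ into $\tau$ sends each non-central element $x$ into
$S(x)$.
\end{observation}

\begin{proof}
Suppose that $x$ is comparable with both members of an incomparable pair. One of
the pair is sent outside the chain $A$, hence into the antichain $B$, and so
$e(x)\notin B$. The other case is the same, with the roles of comparability and
incomparability, and of $A$ and $B$, exchanged.
\end{proof}

\begin{proposition}\label{prop:exchange}
Let $a$ and $b$ be the leftmost and rightmost central elements of $\pi$, and
suppose that $a\prec b$. If $\tau$ contains $\pi$, then some embedding sends every
central element other than $a$ and $b$ into $A$.
\end{proposition}

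\begin{proof}
Let $K=\{x\in\pi : a\preceq x\preceq b\}$, which is a chain because $a$ is
central. The elements comparable with $a$ form a chain containing $b$, and vice
versa, so each element of $\pi$ is comparable with both of $a,b$ or with neither.

This has two consequences. First, $K$ contains all the central elements, since a
central element cannot be incomparable with both members of a comparable pair.
Second, an element that lies between $a$ and $b$ in one coordinate belongs to
$K$. Otherwise it would be incomparable with both, and its other coordinate would
be smaller than that of $a$ and larger than that of $b$.

Let $e$ be an embedding. By the second consequence, we may replace $e(K)$ by any
chain of the same size with ends $e(a)$ and $e(b)$ and still have a copy of $\pi$.
If $e$ sends $K\setminus\{a,b\}$ into $A$, we are done. Otherwise $e(K)$ contains
some $q\in B$ with $e(a)\prec q\prec e(b)$. As $B$ is an antichain, the rest of
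$e(K)$ lies in $A$.

By Lemma~\ref{lem:split}, some $q'\in A$ is incomparable with $q$, and in
particular $q'\notin e(K)$. Being in $A$, it is comparable with $e(a)$ and $e(b)$.
Either of $q'\prec e(a)$ and $e(b)\prec q'$ would make it comparable with $q$, so
$e(a)\prec q'\prec e(b)$. Replacing $q$ by $q'$ therefore turns $e(K)$ into a
subset of $A$ of the same size and with the same ends.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:skew}]
Whether an element is central, and which condition fails if it is not, can be
decided by checking two subsequences of $\pi$ for monotonicity. This takes
$O(k^2)$ time in all. If the leftmost central element lies above the rightmost,
reflect both $\pi$ and $\tau$ from left to right. This exchanges chains with
antichains, and so preserves centrality and the property of being skew-merged, as
well as the answer. Then compute $A$ and $B$ by Lemma~\ref{lem:split}.

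Give each non-central element $x$ the list $S(x)$, and each central element other
than the leftmost and rightmost the list $A$. At most two elements remain, and we
try both $A$ and $B$ for each of them. By Observation~\ref{obs:skew}, and by
Proposition~\ref{prop:exchange} when there are more than two central elements,
$\tau$ contains $\pi$ if and only if one of these at most four choices has a list
embedding. Proposition~\ref{prop:lists} tests each choice in $O(kn)$ time.
\end{proof}

\begin{example}
The central elements of $\pi=4123$ are $1$, $2$ and $3$. In $\tau=614352$, with
$A=\{1,3,5\}$ and $B=\{6,4,2\}$, the exchange turns the copy $6145$ into $6135$.
The ends cannot always be moved into $A$: in $\tau=25134$, with $A=\{2,3,4\}$ and
$B=\{5,1\}$, the only copy is $5134$, and its first central element is in $B$.
\end{example}

\section{Concluding Remarks}

Neither proof uses the hypothesis on the pattern, so both algorithms are correct
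for an arbitrary $\pi$ provided that $\tau$ lies in the relevant class. As
described, they store their formulas explicitly and so use $O(kn)$ space, whereas
linear space suffices for the algorithms of~\cite{ALLV}.

Proposition~\ref{prop:lists} places no restriction on either permutation or on
the number of different lists. The two classes enter only in the choice of lists.
For texts that are unions of three chains, the hardness result of~\cite{JK} shows
that no efficient way of making this choice exists unless
$\mathsf{P}=\mathsf{NP}$.

\end{document}
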